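# Keep-or-Shift Complementation of Elevator Büchi Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Büchi automaton is an elevator automaton if each of its strongly connected components is deterministic or inherently weak. Havlena, Lengál, Li, Šmahlíková, and Turrini proved that an elevator automaton with $n$ states has a complement with $O(4^n)$ states. Their proof verifies one algorithm for each kind of component, takes a product, and degeneralizes the result. We give a short direct proof based on a single construction that does not distinguish the two kinds. Its states are the $4^n$ triples of nested sets of states, and its transitions either keep the sets in place or shift them by one position. It needs no breakpoint test, product, or degeneralization. The only external result used is König's lemma.

## 1 Introduction

Complementation of Büchi automata (BAs) underlies language inclusion checking, termination analysis, and decision procedures for several logics. For unrestricted BAs with $n$ states, its worst-case cost is roughly $(0.76n)^n$ states [10, 11]. Structural restrictions lower this cost. Inherently weak BAs can be complemented with $O(3^n)$ states by the breakpoint construction of Miyano and Hayashi [9], and semi-deterministic BAs with $O(4^n)$ states by the NCSB construction of Blahoudek *et al.* [3].

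*Elevator automata* generalize both classes. They were introduced in [7], together with an $O(16^n)$ complementation procedure. The main result of Havlena *et al.* [5, Theorem 2] lowers the bound to $O(4^n)$. Its proof has four parts: (i) a breakpoint algorithm for inherently weak components, (ii) an NCSB-style algorithm for deterministic components, (iii) a theorem on synchronous products of such algorithms, and (iv) a conversion of the two resulting acceptance conditions into one. Later work [1, 2] also builds on a combination of the two algorithms.

In this paper, we show that one mechanism is enough. Take the states reached at some position of a rejected word, and follow them inside their components. For both kinds of component, there comes a time after which these paths take no accepting transition. In an accepting inherently weak component this happens because the paths die out, but *the complement does not have to verify that they do*. It only has to guess the time and forbid accepting transitions on these paths afterwards.

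This leads to a construction with two transition rules (Sec. 3). Three short lemmas show that it complements every elevator automaton with at most $4^n$ states (Theorem 1). We also recover the finer state count of [5], which depends on the sizes of the components (Sec. 5). The bounds are due to [5]; our contribution is the simpler construction and proof.

## 2 Preliminaries

*Büchi automata.* Let $\Sigma$ be a finite alphabet. We write infinite words as $w=w_0w_1\ldots$ As in [5], acceptance is on transitions. A BA is a tuple $\mathcal A=(Q,\delta,I,F)$ with a finite set of states $Q$, transitions $\delta\subseteq Q\times\Sigma\times Q$, initial states $I\subseteq Q$, and accepting transitions $F\subseteq\delta$. For $\eta\subseteq\delta$, $U\subseteq Q$, and $a\in\Sigma$, let
$$\eta(U,a)=\{q \mid (p,a,q)\in\eta \text{ for some } p\in U\}.$$

A *run* on $w$ is a sequence $\rho_0\rho_1\ldots$ such that $\rho_0\in I$ and $(\rho_i,w_i,\rho_{i+1})\in\delta$ for all $i$. We call this triple the transition taken *at position $i$*. The run is *accepting* if it takes transitions from $F$ at infinitely many positions. The language $\mathcal L(\mathcal A)$ consists of the words with an accepting run. States and runs of a complement automaton are called *macrostates* and *macroruns*.

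*Elevator automata.* A *strongly connected component* (SCC) is a maximal set of mutually reachable states. The transitions *of* an SCC are those with both ends in it. An SCC is

- *accepting* if one of its transitions is accepting,
- *deterministic* if no two of its transitions have the same source and letter, and
- *inherently weak* if either all or none of its cycles contain an accepting transition.

A BA is an *elevator automaton* if each of its SCCs is deterministic or inherently weak. Transitions between different SCCs are unrestricted.

Let $\gamma\subseteq\delta$ be the set of all transitions of accepting SCCs. A run changes its SCC only finitely often, so *every accepting run eventually takes only transitions from $\gamma$*. For the same reason, removing from $F$ the transitions between different SCCs preserves the language. It also preserves the types of the SCCs, so we assume throughout that $F\subseteq\gamma$.

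We use König's lemma: every infinite, finitely branching rooted tree has an infinite branch.

## 3 A Keep-or-Shift Complementation Algorithm

The complement maintains three sets $H\supseteq C\supseteq S$. The set $H$ contains all currently reachable states. Runs in $S$ are forbidden to take accepting transitions. The set $C$ holds the *candidates*, on which this ban will be imposed next. At any step, the automaton may *shift*: the candidates enter $S$, and all current runs become candidates. It accepts if it shifts infinitely often.

Formally, for a BA $\mathcal A=(Q,\delta,I,F)$, the BA $\mathrm{Shift}(\mathcal A)$ is defined as follows.

- The macrostates are the triples $(H,C,S)$ with $Q\supseteq H\supseteq C\supseteq S$.
- The initial macrostate is $(I,\emptyset,\emptyset)$.
- If $F(S,a)\neq\emptyset$, then $(H,C,S)$ has no successor over $a$. Otherwise, its successors over $a$ are
$$\begin{aligned}
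&\big(\delta(H,a),\ \gamma(C,a),\ \gamma(S,a)\big) &&\text{(keep)},\\
&\big(\delta(H,a),\ \gamma(H,a),\ \gamma(C,a)\big) &&\text{(shift)}.
\end{aligned}$$
- The accepting transitions are those given by the shift rule. If the two rules give the same transition, it is accepting.

Both successors are nested triples, because $\gamma\subseteq\delta$ and taking images preserves inclusion. In any macrorun $(H_i,C_i,S_i)_{i\ge0}$ on $w$, the set $H_i$ consists of the states reachable from $I$ over $w_0\ldots w_{i-1}$.

One half of correctness holds for all BAs: two shifts trap an accepting run in $S$.

**Lemma 1.** *No word is accepted by both $\mathcal A$ and $\mathrm{Shift}(\mathcal A)$.*

*Proof.* Suppose that $w$ has an accepting run $\rho$ and an accepting macrorun $(H_i,C_i,S_i)_{i\ge0}$. As the sets are nested, both rules give
$$C_{i+1}\supseteq\gamma(C_i,w_i)\quad\text{and}\quad S_{i+1}\supseteq\gamma(S_i,w_i).\tag{1}$$
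Choose positions $j<k$ at which the macrorun shifts, so late that $\rho$ takes only transitions from $\gamma$ from position $j$ on.

Since $\rho_j\in H_j$, the shift at $j$ puts $\rho_{j+1}$ into $C_{j+1}$. By (1), $\rho_i\in C_i$ for all $i>j$. The shift at $k$ therefore puts $\rho_{k+1}$ into $S_{k+1}$, and by (1), $\rho_i\in S_i$ for all $i>k$. But $F(S_i,w_i)=\emptyset$ for all $i$, so $\rho$ takes no accepting transition after position $k$, a contradiction. ∎

## 4 Complementation of Elevator Automata

We now show that, for an elevator automaton, every rejected word has an accepting macrorun (Sec. 4.1). We then count the macrostates (Sec. 4.2).

### 4.1 Choosing When to Shift

Fix an elevator automaton $\mathcal A$ and a word $w\notin\mathcal L(\mathcal A)$. A *$\gamma$-path from $(q,t)$* is a finite or infinite sequence $q_tq_{t+1}\ldots$ with $q_t=q$, all of whose steps $(q_i,w_i,q_{i+1})$ belong to $\gamma$. A set $U\subseteq Q$ is *safe at $t$* if no $\gamma$-path from any $(q,t)$ with $q\in U$ takes an accepting transition. This definition and $F\subseteq\gamma$ give
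$$U\text{ is safe at }t\quad\Longrightarrow\quad F(U,w_t)=\emptyset\ \text{ and }\ \gamma(U,w_t)\text{ is safe at }t+1.\tag{2}$$

The next lemma is the only place where the elevator property is used.

**Lemma 2.** *Let $U_t$ be a set of states reachable from $I$ over $w_0\ldots w_{t-1}$, and let $U_{i+1}=\gamma(U_i,w_i)$ for $i\ge t$. Then $U_i$ is safe at $i$ for some $i\ge t$.*

*Proof.* Suppose not. Every state of $U_i$ is reached from $U_t$ by a $\gamma$-path, so the $\gamma$-paths that start in $U_t$ at position $t$ take accepting transitions at arbitrarily late positions. Since $U_t$ is finite, this already holds for the $\gamma$-paths from $(q,t)$ for a single $q\in U_t$.

The finite $\gamma$-paths from $(q,t)$ thus form an infinite, finitely branching tree. By König's lemma, there is an infinite $\gamma$-path $\pi$ from $(q,t)$. All these paths lie in the SCC $K$ of $q$, which is accepting by the definition of $\gamma$.

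- If $K$ is deterministic, then every $\gamma$-path from $(q,t)$ is a prefix of $\pi$.
- If $K$ is inherently weak, then every cycle of $K$ contains an accepting transition, and every suffix of $\pi$ contains a cycle.

In both cases, $\pi$ takes infinitely many accepting transitions. Prepending a path from $I$ to $q$ over $w_0\ldots w_{t-1}$ gives an accepting run on $w$, a contradiction. ∎

**Lemma 3.** *$\mathrm{Shift}(\mathcal A)$ accepts $w$.*

*Proof.* Build a macrorun from $(I,\emptyset,\emptyset)$ by the following strategy: *at position $i$, shift if $C_i$ is safe at $i$, and keep otherwise.*

By induction, $S_i$ is safe at $i$ and the macrorun never blocks. Indeed, $S_0=\emptyset$ is safe. If $S_i$ is safe at $i$, then both rules are available by (2). The set $S_{i+1}$ is the $\gamma$-image of a safe set, namely $C_i$ or $S_i$, so it is safe at $i+1$, again by (2).

Suppose that the strategy only keeps from some position $t$ on. Then, for all $i\ge t$, we have $C_{i+1}=\gamma(C_i,w_i)$ and $C_i$ is not safe at $i$. Since $C_t\subseteq H_t$, this contradicts Lemma 2. Hence the macrorun shifts infinitely often. ∎

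*Example 1.* Consider the BA with initial state $p$ and transitions
$$p\xrightarrow{a,b}p,\qquad p\xrightarrow{b}q,\qquad q\xrightarrow{a}q,\qquad q\xrightarrow{b}r,\qquad r\xrightarrow{a,b}r,\qquad r\xrightarrow{c}q,$$
of which only $q\xrightarrow{a}q$ is accepting. The SCC $\{q,r\}$ is deterministic and not inherently weak. The word $baba^2ba^3b\ldots$ is rejected, although at every occurrence of $a$ some run takes an accepting transition.

Writing sets as strings, the macrorun from Lemma 3 reaches $(pqr,r,r)$ after $bab$. It then reads each block $a^mb$ as
$$(pqr,r,r)\xrightarrow[\text{shift}]{a}(pqr,qr,r)\xrightarrow[\text{keep}]{a^{m-1}}(pqr,qr,r)\xrightarrow[\text{shift}]{b}(pqr,r,r).$$
If we delete $r$ from the automaton, then $\{q\}$ becomes an accepting inherently weak SCC, whose paths die on $b$. The same macrorun, with $r$ erased, still accepts the word. ∎

### 4.2 The Upper Bound

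**Theorem 1.** *For every elevator automaton $\mathcal A$ with $n$ states, there is a BA with at most $4^n$ states whose language is $\Sigma^\omega\setminus\mathcal L(\mathcal A)$.*

*Proof.* By Lemmas 1 and 3, $\mathrm{Shift}(\mathcal A)$ has this language. A nested triple is determined by specifying, for each state, whether it lies in none, one, two, or all three of the sets. Hence there are $4^n$ macrostates. ∎

The $O(4^n)$ bound also holds for acceptance on states. In the input, declare the transitions leaving accepting states to be accepting. In the output, use one extra bit to record whether the last transition was accepting.

## 5 Refinements of the Construction

The proof of Theorem 1 is complete. This section shows that the construction retains two further features of [5].

### 5.1 Counting by Component Type

Let $Q_N$ be the set of states in non-accepting SCCs, $Q_W$ the set of states in accepting inherently weak SCCs, and $Q_D$ the set of remaining states. Discarding macrostates that the strategy of Lemma 3 does not need gives the following bound, proved in Appendix A.

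**Proposition 1.** *Every elevator automaton has a complement BA with at most $2^{|Q_N|}\cdot3^{|Q_W|}\cdot4^{|Q_D|}$ states.*

### 5.2 Non-Elevator Automata

Lemma 2 fails for general BAs. Take the transitions $p\xrightarrow{a}p$, $p\xrightarrow{a}q$, and $q\xrightarrow{b}p$, where $p$ is initial and only the second transition is accepting. The word $a^\omega$ is rejected, but no set containing $p$ is ever safe.

The construction can still handle a part of a general BA $\mathcal A$. Let $P$ be a union of accepting SCCs, each deterministic or inherently weak. Keeping only the transitions of $F$ inside $P$ as accepting gives an elevator automaton $\mathcal A_P$. The first component of $\mathrm{Shift}(\mathcal A_P)$ is the ordinary subset construction of $\mathcal A$. The pair $(C,S)$ is therefore a partial complementation algorithm for $P$ in the sense of [5], and it covers both kinds of component at once.

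## 6 Related Work

The closest construction is the algorithm CSB for deterministic components in [5]. It adapts the NCSB-MaxRank construction of Havlena, Lengál, and Šmahlíková [6], itself a variant of NCSB [3]. We take three ideas from this line of work: (i) a set of runs that are guessed to be safe [3], (ii) moving all inspected runs into that set at once, so that a macrostate has at most two successors [6], and (iii) following inspected runs only inside their SCCs [5]. Our set $C$ plays the role of the union of the safe set and the breakpoint set of CSB, and our shift corresponds to the second successor in CSB.

Our proof differs in two respects. First, Lemma 2 shows that the shift alone also handles nondeterministic inherently weak components. This removes the test for an empty breakpoint, the separate Miyano–Hayashi algorithm, and the need to combine two algorithms. Second, our sets are nested, and nothing is ever subtracted from them. The case analysis in [5] that follows a run from one set to another is thus replaced by the two inclusions (1).

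Sampling the current runs and applying König's lemma to them goes back to the breakpoint construction [9]. Vertices of a run graph from which no accepting vertex is reachable are central to the rank-based method of Kupferman and Vardi [8]. Feng *et al.* [4] give another construction for semi-deterministic BAs, through codeterministic run graphs.

Among recent works, Kofola 1.0 [1] retains separate algorithms for inherently weak and deterministic components. It also uses a plain subset construction for components reached by boundedly many runs, for a reason close to the deterministic case of Lemma 2. Alexaj *et al.* [2] treat elevator automata with Emerson–Lei acceptance, starting from a combination of the Miyano–Hayashi and NCSB constructions with a shared breakpoint. We do not address these richer acceptance conditions.

## 7 Conclusion and Future Work

The $4^n$ bound for elevator automata follows from one fact: on a rejected word, any set of reachable states becomes safe when followed inside the accepting SCCs. Three nested subset constructions turn this fact into a complement automaton.

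We have not evaluated the construction experimentally. It guesses in places where the breakpoint construction is deterministic, so it may generate more reachable macrostates on particular inputs. Since the proof uses the elevator property only through Lemma 2, it would also be interesting to find other easily recognized kinds of SCC for which that lemma holds.

## A Proof of Proposition 1

Make every transition of every accepting inherently weak SCC accepting. A run that eventually stays in such an SCC was already accepting, so the language is unchanged. So are $\gamma$ and the types of the SCCs.

Apply the construction to the resulting automaton, and retain only the macrostates with $C\cap Q_N=\emptyset$ and $S\subseteq Q_D$. This leaves two possibilities for each state of $Q_N$, three for each state of $Q_W$, and four for each state of $Q_D$, which gives the claimed count.

Deleting macrostates cannot enlarge the language, so it suffices to show that the macrorun from Lemma 3 is retained. Its initial macrostate $(I,\emptyset,\emptyset)$ is retained. For every $i$, the sets $C_{i+1}$ and $S_{i+1}$ are $\gamma$-images and hence avoid $Q_N$. Moreover, $S_{i+1}=\gamma(U,w_i)$ for a set $U$ that is safe at $i$, and $F(U,w_i)=\emptyset$ by (2). Every transition in $\gamma$ that ends in $Q_W$ is now accepting, so $S_{i+1}$ also avoids $Q_W$. ∎
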